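\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\title{A short proof of the weighted double bubble theorem in $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\maketitle

We give a short proof of Lawlor's theorem that standard weighted double bubbles are the unique minimizers of immiscible fluid energy in $\R^n$. An arbitrary competitor is compared directly with the standard bubble, using the maximum principle for one linear equation. Nothing about existence, regularity or symmetry of minimizers is needed.

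The plan follows recent work of Wang and of Xu on equal weights. The new ingredient is an elementary first variation argument which, for three fluids with any weights, takes the place of their main estimate.

\section{Introduction}

The double bubble problem asks for the cheapest way to enclose and separate two given volumes. When all surfaces cost the same, it was solved in the plane by Foisy, Alfaro, Brock, Hodges and Zimba \cite{fo}, for equal volumes in $\R^3$ by Hass, Hutchings and Schlafly \cite{hhs}, for all volumes in $\R^3$ by Hutchings, Morgan, Ritor\'e and Ros \cite{hmrr}, and in $\R^n$ by Reichardt \cite{br}.

For immiscible fluids, each of the three interfaces has its own cost per unit area. Lawlor \cite{law} settled this version. He finds a worst competitor over all volumes and weights, shows that it is a piecewise smooth surface of revolution, and reaches a contradiction by estimating the overlap of its Gauss map with the isoperimetric inequality on the sphere.

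Following work of Milman and Neeman \cite{mn,mn2}, recent preprints of Wang \cite{wang} and Xu \cite{xu} treat up to $n+1$ bubbles with equal weights. They study a cluster together with all its M\"obius images. Their key step is a bound on the first moments of a partition of the sphere, obtained from a long second variation argument. They also use the existence and regularity theory of minimizing clusters.

We show that with three fluids this method becomes short and direct, and that it yields all of Lawlor's theorem:

\vskip 0.1in
\noindent{\bf Theorem \ref{mainthm}.} \emph{For $n\ge2$, each standard weighted double bubble $M$ in $\R^n$ has least energy among all pairs of disjoint sets of finite perimeter with the same volumes. If $M$ is nondegenerate, every minimizer is congruent to $M$. If $M$ is degenerate and the weights are positive, every minimizer differs from $M$ only in the placement of its spheres.}
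\vskip 0.1in

Beyond basic facts about perimeter, we quote only the weak maximum principle, the density of polyhedral partitions and, for the degenerate cases, the isoperimetric inequality in $\R^n$.

\section{Acknowledgments}

The strategy belongs to Wang \cite{wang} and Xu \cite{xu}: a first moment bound makes the area deficit a supersolution on hyperbolic space, the Euclidean inequality appears at infinity, and a radial barrier gives uniqueness. The H\"older estimate in Proposition \ref{profile} is modeled on \cite{xu}. For equal weights, the identities in that proposition go back to \cite{mn2}, and their expression through flat walls appears in \cite{wang,xu}. For a single set in Gauss space, a related semigroup argument is due to Bakry and Ledoux \cite{bl}.

What is added here is the proof of Proposition \ref{moment}, the extension to unequal weights, and the use of polyhedra in place of minimizers. The proof of Proposition \ref{moment} is a finite dimensional relative of Lawlor's unification. No result of the papers just named is assumed.

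\section{A new first moment argument}

Throughout, $n\ge2$ and $m=n-1$. We write $\Sp$ for the unit sphere in $\R^{n+1}$, and $|\cdot|$ for volume or area in the appropriate dimension. The indices $i,j,k$ run over $0,1,2$ unless we say otherwise.

\begin{defn}\label{fan}
A \emph{fan} is a division of a Euclidean space into three wedges $F_0,F_1,F_2$ by three half-hyperplanes, the \emph{walls}, with a common boundary, the \emph{spine}. A wedge angle may exceed $\pi$. For the wall between $F_i$ and $F_j$, let $\tau_{ij}$ be the unit conormal pointing from the spine into the wall, and let $\nu_{ij}=-\nu_{ji}$ be the unit normal pointing into $F_i$.

If $\ell_{ij}$ are the side lengths of a nondegenerate triangle, the fan is \emph{balanced} for $\ell$ when $\sum_{i<j}\ell_{ij}\tau_{ij}=0$.
\end{defn}

In a balanced fan all wedge angles are less than $\pi$. Turning the balance equation through a right angle, we find vectors $d_0,d_1,d_2$, the \emph{sites} of the fan, with $d_i-d_j=\ell_{ij}\nu_{ij}$. If $o$ is on the spine, then $F_i$ is the set where $d_i\cdot(\xi-o)$ is the largest of the three such functions. Conversely, any three noncollinear sites define a balanced fan in this way. In particular, all fans in a given space that are balanced for $\ell$ are congruent.

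For a fan in $\R^{n+1}$, let $T_i=F_i\cap\Sp$, and let $g_{ij}$ be the area of the part of the wall $ij$ inside the unit ball. The divergence theorem gives
\begin{equation}\label{div}
\int_{T_i}\xi=\sum_{j\ne i}g_{ij}\nu_{ij}.
\end{equation}
Suppose that the fan is balanced, with sites $d_i$, and that $S_0,S_1,S_2$ is a measurable partition of $\Sp$ with $|S_i|=|T_i|$. Since $d_i\cdot(\xi-o)$ is largest on $T_i$, and the terms containing $o$ cancel,
\begin{equation}\label{bath}
\sum_i d_i\cdot\int_{S_i}\xi\ \le\ \sum_i d_i\cdot\int_{T_i}\xi\ =\ \sum_{i<j}|d_i-d_j|\,g_{ij}.
\end{equation}
Equality holds only if $S_i=T_i$ up to null sets.

Our main observation is that the outer inequality survives when the vectors $d_i$ have nothing to do with the fan.

\begin{prop}\label{moment}
Let $F$ be a fan in $\R^{n+1}$ whose spine meets the closed unit ball, and let $S_0,S_1,S_2$ be a measurable partition of $\Sp$ with $|S_i|=|T_i|>0$. Then for all $d_0,d_1,d_2\in\R^{n+1}$,
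\begin{equation}\label{key}
\sum_i d_i\cdot\int_{S_i}\xi\ \le\ \sum_{i<j}|d_i-d_j|\,g_{ij}.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that the $d_i$ are not collinear. Put $\ell_{ij}=|d_i-d_j|$ and $v_i=|S_i|$. Since $\int_{\Sp}\xi=0$, the left side of \eqref{key} is unchanged by a common translation of the $d_i$. It is also unchanged if one orthogonal map is applied to all the $d_i$ and $S_i$.

Up to an orthogonal map, $F$ is the product of $\R^{m}$ with a planar fan whose vertex $o$ lies in the closed unit disk and whose rays have angles $\theta_{20}\le\theta_{01}\le\theta_{12}\le\theta_{20}+2\pi$. These fans form a compact family, on which $|T_i|$ and $g_{ij}$ are continuous. So we may assume that $F$ minimizes
$$W=\sum_{i<j}\ell_{ij}g_{ij}$$
in this family, subject to $|T_i|=v_i$.

\smallskip
\noindent\emph{Case 1: $|o|<1$.} The ball and the sphere project to measures on the disk with densities
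$$\rho(z)=\alpha_m(1-|z|^2)^{m/2},\qquad \sigma(z)=m\alpha_m(1-|z|^2)^{m/2-1},$$
where $\alpha_m$ is the volume of the unit ball in $\R^m$. Extend both by zero. The gradient of $\rho$ is $-\sigma z$, and $g_{ij}=\int_0^\infty\rho(o+r\tau_{ij})\,dr$.

Move $o$ with velocity $a$, and turn each ray toward $\nu_{ij}$ at a rate $\gamma_{ij}$. The wall $ij$ sweeps out spherical measure at the rate
$$s_{ij}=\int_0^\infty(a\cdot\nu_{ij}+r\gamma_{ij})\,\sigma(o+r\tau_{ij})\,dr,$$
and its area changes at the rate
$$\dot g_{ij}=-\rho(o)\,a\cdot\tau_{ij}-(o\cdot\nu_{ij})\,s_{ij}.$$
By choosing the $\gamma_{ij}$ we can give the $s_{ij}$ any values. Hence the constraints on $|T_1|$ and $|T_2|$ have independent differentials, and for every $a$ we can make all $s_{ij}$ zero. For that variation, minimality gives
$$0=\dot W=-\rho(o)\,a\cdot\sum_{i<j}\ell_{ij}\tau_{ij}.$$
So $F$ is balanced for $\ell$. Its sites form a triangle congruent to $d_0d_1d_2$, and by the invariance noted above we may assume that they equal the $d_i$. Now \eqref{key} is \eqref{bath}.

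\smallskip
\noindent\emph{Case 2: $|o|=1$.} For $0\le t\le|\Sp|$ let
$$\chi(t)=\max\Bigl\{\int_{\Sp}\psi\,\xi_1\ :\ 0\le\psi\le1,\ \int_{\Sp}\psi=t\Bigr\}.$$
This function is concave. The maximum is attained by a cap, so $\chi(t)$ is the area of the flat disk that cuts off a cap of measure $t$. In particular $\chi(t)=\chi(|\Sp|-t)$. Extend $\chi$ with period $|\Sp|$.

Each ray from $o$ either misses the open disk or crosses it in a full chord. Therefore, for some $t$,
$$W=\ell_{20}\,\chi(t)+\ell_{01}\,\chi(t+v_0)+\ell_{12}\,\chi(t+v_0+v_1).$$
The right side is concave in $t$ between consecutive values at which one of its terms vanishes, so it is smallest at such a value. Thus, for some ordering $i,j,k$ of the indices,
$$W\ \ge\ \ell_{ij}\chi(v_j)+\ell_{ik}\chi(v_k)\ \ge\ (d_j-d_i)\cdot\int_{S_j}\xi+(d_k-d_i)\cdot\int_{S_k}\xi .$$
The last expression is the left side of \eqref{key}.
\end{proof}

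\section{Stereographic projections}

We will view a competitor on the sphere from every center and at every scale. For $P=(x,y)$ in the half-space $\HH=\R^n\times(0,\infty)$, and for $z\in\R^n$, put
$$K=K_P(z)=\frac{2y}{|z-x|^2+y^2},\qquad \pi_P(z)=\bigl(K\,(z-x),\ 1-yK\bigr)\in\Sp .$$
The map $\pi_P$ is inverse stereographic projection applied to $(z-x)/y$. It is conformal and stretches lengths by the factor $K$.

Every M\"obius map from $\R^n\cup\{\infty\}$ onto $\Sp$ is some $\pi_P$ followed by an orthogonal map. Indeed, after a rotation it sends $\infty$ to the north pole, and then it differs from $\pi_{(0,1)}$ by a similarity of $\R^n$.

Give $\HH$ its hyperbolic metric. For functions of $P$, let $\nabla$ be $y$ times the Euclidean gradient, and let
$$\Delta=y^2(\Delta_x+\partial_y^2)-my\,\partial_y,\qquad \LL=\Delta+m .$$
Direct differentiation gives $\nabla\log K=\pi_P(z)$, a unit vector, and $\Delta\log K=-n$. Hence
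\begin{equation}\label{kernel}
\nabla K^n=nK^n\pi_P(z),\qquad \Delta K^n=0,\qquad \LL K^m=0 .
\end{equation}

\begin{lem}\label{maxp}
Let $u$ and $b$ be smooth on an open set $\Omega\subset\HH$, with $\LL u\ge0$, $\LL b=0$ and $b>0$. If $\{u\ge\epsilon b\}$ is a compact subset of $\Omega$ for every $\epsilon>0$, then $u\le0$.
\end{lem}

\begin{proof}
The quotient $h=u/b$ satisfies $\Delta h+2\nabla\log b\cdot\nabla h\ge0$. The open set $\{h>\epsilon\}$ has compact closure in $\Omega$, and $h=\epsilon$ on its boundary. By the weak maximum principle it is empty.
\end{proof}

One positive solution of $\LL b=0$ is
$$b_0=y^m+\int_{\R^n}K^m(1+|z|^2)^{-n}\,dz .$$
Since $2m\ge n$, the function $|z-x|^{-2m}$ is not integrable near $x$. It follows that
\begin{equation}\label{barrier}
b_0/y^m\to\infty\quad\text{as $y\to0$, uniformly for bounded $x$.}
\end{equation}

\section{Outline of the proof}

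Project a competitor to the sphere by $\pi_P$. Subtract from its weighted area that of the standard spherical bubble with the same volumes, and call the difference $f(P)$.

By \eqref{kernel}, the projected area is annihilated by $\LL$, and the projected volumes are harmonic functions whose gradients are first moments. Proposition \ref{moment} bounds these moments and gives $\LL f\le0$.

When $y$ is small, $\pi_P$ magnifies a small neighborhood of $x$. Away from its edges, a polyhedral competitor agrees in such a neighborhood with a balanced fan, for which $f$ vanishes. The maximum principle then gives $f\ge0$.

When $y$ is large, $\pi_P$ is nearly a similarity on the competitor. So the inequality $f\ge0$ becomes the Euclidean theorem as $y\to\infty$.

\section{Double bubbles in $\R^n$}

\begin{defn}
A \emph{competitor} is a partition $E=(E_0,E_1,E_2)$ of $\R^n$ in which the bubbles $E_1,E_2$ have finite volume and finite perimeter. Null sets are ignored. The interface $\Sigma_{ij}$ is the intersection of the reduced boundaries of $E_i$ and $E_j$; see \cite{maggi}. Given weights $w_{ij}=w_{ji}\ge0$, the \emph{energy} is
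$$Q(E)=\sum_{i<j}w_{ij}|\Sigma_{ij}| .$$
\end{defn}

This class includes the pairs of open regions with piecewise smooth boundaries of finite area considered in \cite{law}.

\begin{defn}
Suppose that the weights satisfy the strict triangle inequalities. A \emph{nondegenerate standard weighted double bubble} is a competitor whose interfaces are three spherical caps, one possibly flat, with a common boundary $(n-2)$-sphere along which the unit conormals satisfy $\sum_{i<j} w_{ij}\tau_{ij}=0$.

The \emph{degenerate} standard bubbles are:
\begin{enumerate}
\item a single ball, when one volume is zero;
\item two disjoint balls $E_1$ and $E_2$, when $w_{12}\ge w_{01}+w_{02}$;
\item nested balls $E_1\subset E_1\cup E_2$, when $w_{01}\ge w_{12}+w_{02}$, and likewise with $1$ and $2$ exchanged.
\end{enumerate}
\end{defn}

Until the last section we assume that both volumes are positive and that the triangle inequalities are strict.

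Let $Y=(Y_0,Y_1,Y_2)$ be a fan in $\R^n$ that is balanced for $w$, with spine through the origin and sites $X_0=0$, $X_1$, $X_2$. Inversion about a junction point of a nondegenerate standard bubble turns its caps into half-hyperplanes and preserves their angles. So every such bubble is a M\"obius image of $Y$.

If $E$ is a competitor or a M\"obius image of $Y$, the spherical partition $\pi_P(E)$ has volumes and weighted area
$$v_i(P)=\int_{E_i}K^n,\qquad A_E(P)=\sum_{i<j}w_{ij}\int_{\Sigma_{ij}}K^m .$$
The pair $v_E=(v_1,v_2)$ lies in the open triangle
$$U=\{v_1>0,\ v_2>0,\ v_1+v_2<|\Sp|\}.$$
By \eqref{kernel},
\begin{equation}\label{harm}
\nabla v_i=n\int_{\pi_P(E_i)}\xi,\qquad \Delta v_i=0,\qquad \LL A_E=0 .
\end{equation}

\begin{prop}[The standard profile]\label{profile}
There is a smooth function $I$ on $U$ with the following properties.
\begin{enumerate}
\item[(a)] $A_E=I(v_E)$ on $\HH$ for every M\"obius image $E$ of $Y$.
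\item[(b)] $|I(v)-I(v')|\le C|v-v'|^{m/n}$. In particular, $I$ is bounded.
\item[(c)] Each $v\in U$ equals $v_Y(P)$ for some $P$. The partition $\pi_P(Y)$ is cut out by a balanced fan, with sites $c_0=0$, $c_1$, $c_2$, whose spine meets the open unit ball. Put $\lambda_{ij}=ng_{ij}/|c_i-c_j|>0$, and let $\Lambda$ be the matrix of the positive definite form $\sum_{i<j}\lambda_{ij}(t_i-t_j)^2$ in $(t_1,t_2)$, where $t_0=0$. Then
$$D^2I(v)=-m\Lambda^{-1},\qquad I(v)=\sum_{i<j}\lambda_{ij}|c_i-c_j|^2 .$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $q_i=X_i\cdot x/y$ and $c_i=\nabla q_i=(X_i,-q_i)$. Since $Y$ is invariant under dilations and under translations along its spine, $v_Y$ and $A_Y$ are smooth functions of $q=(q_1,q_2)\in\R^2$ alone.

For $\xi=\pi_P(z)$ we have $c_i\cdot\xi+q_i=K\,X_i\cdot z$. So $\pi_P(Y)$ is cut out by a balanced fan with sites $c_i$. Its spine contains both $\pi_P(0)$ and $\pi_P(\infty)$, and therefore meets the open ball. By \eqref{div} and \eqref{harm},
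\begin{equation}\label{jac}
\nabla v_i=\sum_{j\ne i}\lambda_{ij}(c_i-c_j).
\end{equation}
As $c_1=\nabla q_1$ and $c_2=\nabla q_2$ are independent, the map $q\mapsto v_Y$ has Jacobian matrix $\Lambda$. This is positive definite, so the map is an injective local diffeomorphism.

The wedge $Y_i$ with the smallest $q_i$ lies at distance at least a constant times $|q|y$ from $x$. Since
\begin{equation}\label{tail}
\int_{|z-x|>r}K^n\,dz\le C(y/r)^n,
\end{equation}
we get $\operatorname{dist}(v_Y,\partial U)\le C|q|^{-n}$. Thus $q\mapsto v_Y$ is a proper map into $U$, and hence a diffeomorphism onto $U$. Define $I$ by $I(v_Y)=A_Y$. If $E$ is a M\"obius image of $Y$, each $\pi_P(E)$ is congruent to some $\pi_{P'}(Y)$. This proves (a).

Next we compute $DI$. Set $y=1$, so that $\nabla_xK=-\nabla_zK=K^2\,(z-x)$. On the wall $\Sigma_{ij}$ of $Y$, the tangential part of $\nabla_xK^m$ integrates to $\tau_{ij}$ times the integral of $K^m$ over the spine. These terms cancel in $\nabla_xA_Y$ because $Y$ is balanced. The normal part is $-mK^n(x\cdot\nu_{ij})\nu_{ij}$, and $w_{ij}\,x\cdot\nu_{ij}=q_i-q_j$. Using the divergence theorem in each wedge, we obtain
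$$\nabla_xA_Y=-m\sum_{i<j}(q_i-q_j)\,\nu_{ij}\int_{\Sigma_{ij}}K^n=-m\sum_iq_i\nabla_xv_i .$$
So $DI=-mq$ and $D^2I=-m\Lambda^{-1}$. By the chain rule, \eqref{harm} and \eqref{jac},
$$-mI=\Delta\bigl(I(v_Y)\bigr)=-m\sum_{i,j=1}^2(\Lambda^{-1})_{ij}\nabla v_i\cdot\nabla v_j=-m\sum_{i<j}\lambda_{ij}|c_i-c_j|^2 .$$
This proves (c).

Finally, $|DI|=m|q|\le C\operatorname{dist}(v,\partial U)^{-1/n}$. It suffices to prove (b) when $\delta=|v-v'|\le1$. Move $v$ and $v'$ the fraction $\delta$ of the way to the centroid of $U$, and join the two new points. The integral of $|DI|$ along each of these three segments is at most $C\delta^{1-1/n}$.
\end{proof}

\begin{defn}
The \emph{deficit} of a competitor $E$ is the smooth function $f=A_E-I(v_E)$ on $\HH$.
\end{defn}

\section{A differential inequality for the deficit}

\begin{prop}\label{super}
The deficit of any competitor $E$ satisfies $\LL f\le0$. If $\LL f=0$ at even one point, then $E$ is a M\"obius image of $Y$.
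\end{prop}

\begin{proof}
Fix $P$ and put $S_i=\pi_P(E_i)$. Take the fan of Proposition \ref{profile}(c) for $v=v_E(P)$, so that $|T_i|=|S_i|$. Set $d_0=0$, and use the volume functions of $E$ to define
$$d_i=\sum_{j=1}^2(\Lambda^{-1})_{ij}\nabla v_j(P)\qquad(i=1,2).$$
Let
$$J=\sum_id_i\cdot\nabla v_i(P)=\sum_{i<j}\lambda_{ij}|d_i-d_j|^2 .$$
By \eqref{harm} and the chain rule, $\Delta(I(v_E))=-mJ$ at $P$, so $\LL f=-m(I-J)$ there. Proposition \ref{moment} gives
$$J=n\sum_id_i\cdot\int_{S_i}\xi\ \le\ \sum_{i<j}\lambda_{ij}|c_i-c_j|\,|d_i-d_j| .$$
Expanding the square, we conclude that
$$0\le\sum_{i<j}\lambda_{ij}\bigl(|c_i-c_j|-|d_i-d_j|\bigr)^2\le I-2J+J=I-J .$$
Thus $\LL f\le0$.

If equality holds, then $J=I$ and $|d_i-d_j|=|c_i-c_j|$ for all $i,j$. So some orthogonal map $R$ takes each $d_i$ to $c_i$. The equation $J=I$ says that the partition $RS_i$ gives equality in \eqref{bath} for the sites $c_i$. Hence $R\,\pi_P(E_i)=T_i$, and $E$ is a M\"obius image of $Y$.
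\end{proof}

\section{Size of the deficit near the boundary}

\begin{lem}\label{flat}
If the interfaces of $E$ inside the ball $B(x,r)$ lie in one hyperplane, then $-f(x,y)\le C(y/r)^m$ for all $y>0$. Here $C$ depends only on $n$ and the weights.
\end{lem}

\begin{proof}
Inside the ball, $E$ agrees with a congruent copy $Y'$ of $Y$ whose spine is far away. By \eqref{tail} and Proposition \ref{profile}(a),(b),
$$I(v_E)\le I(v_{Y'})+C(y/r)^m=A_{Y'}+C(y/r)^m .$$
A wall has area at most $\alpha_ms^m$ in $B(x,s)$, and $K\le2y/|z-x|^2$. Summing over dyadic shells, we see that the walls of $Y'$ outside $B(x,r)$ contribute at most $C(y/r)^m$ to $A_{Y'}$. The walls inside contribute at most $A_E$.
\end{proof}

\begin{prop}\label{nonneg}
The deficit of any competitor is nonnegative.
\end{prop}

\begin{proof}
Suppose first that $E_1$ and $E_2$ are bounded and that the interfaces lie in finitely many hyperplanes. Constants may now depend on $E$. Let $Z_1,\dots,Z_N$ be the $(n-2)$-planes in which pairs of these hyperplanes meet, and put
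$$b=b_0+\sum_{l=1}^N y^m\bigl(\operatorname{dist}(x,Z_l)^2+y^2\bigr)^{-n/2}.$$
Each term of the sum is a constant multiple of $\int_{Z_l}K^m$, so $\LL b=0$. We apply Lemma \ref{maxp} to $u=-f$ on $\HH$. Fix $\epsilon>0$.

For large $y$ we have $u\le\sup I<\epsilon y^m$. For large $|x|$ we have $u<\epsilon y^m$ by Lemma \ref{flat} with $r=|x|/2$. So $\{u\ge\epsilon b\}$ is a bounded subset of $\R^{n+1}$.

Let $r(x)=\min\{1,\operatorname{dist}(x,\bigcup Z_l)\}$ and $s=(r(x)^2+y^2)^{1/2}$. For a small constant $\eta>0$, the ball $B(x,\eta\,r(x))$ meets at most one of the hyperplanes. By Lemma \ref{flat} and the bound $u\le\sup I$,
$$u\le Cy^ms^{-m}.$$
If $s<1$, then $b\ge y^ms^{-n}$ and so $u\le Csb$. Hence there is $s_0>0$ such that $u<\epsilon b$ wherever $s<s_0$. Where $s\ge s_0$ we have $u\le Cs_0^{-m}y^m$, and by \eqref{barrier} this is less than $\epsilon b$ for bounded $x$ and small $y$. So $\{u\ge\epsilon b\}$ also stays away from $y=0$, and is compact. Proposition \ref{super} and Lemma \ref{maxp} give $f\ge0$.

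For a general competitor we use the density of polyhedral partitions \cite{bcg}: \emph{a partition of an open cube into finitely many sets of finite perimeter is an $L^1$ limit of polyhedral partitions for which the area of each interface inside the cube converges.} Apply this in $(-R-1,R+1)^n$, and assign to $E_0$ everything outside $[-t,t]^n$. By Fubini's theorem, we can choose $t\in(R,R+1)$ so that the area of the cut is at most the volume of the approximating bubbles outside $[-R,R]^n$.

Letting $R\to\infty$, we obtain bounded polyhedral competitors that converge to $E$ in $L^1$, and for which the upper limit of the perimeter of each of the three regions is at most the perimeter of $E_i$. By lower semicontinuity, the three perimeter measures then converge when tested against bounded continuous functions. Now $A_E(P)$ is a linear combination of the integrals of $K^m$ against these measures. So the deficits converge pointwise, and $f\ge0$.
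\end{proof}

\section{The main theorem}

\begin{thm}\label{mainthm}
For $n\ge2$, each standard weighted double bubble $M$ in $\R^n$ has least energy among all pairs of disjoint sets of finite perimeter with the same volumes. If $M$ is nondegenerate, every minimizer is congruent to $M$. If $M$ is degenerate and the weights are positive, every minimizer differs from $M$ only in the placement of its spheres.
\end{thm}

\begin{proof}
Let $E$ be a competitor with the same volumes as $M$, and suppose first that $M$ is nondegenerate.

At $P=(0,y)$, the function $yK/2$ increases to $1$ as $y\to\infty$. So
$$(y/2)^nv_E\to(|E_1|,|E_2|),\qquad (y/2)^mA_E\to Q(E),$$
and likewise for $M$. In particular $v_E-v_M=o(y^{-n})$. Proposition \ref{profile}(a),(b) now gives $I(v_E)=A_M+o(y^{-m})$, and therefore
\begin{equation}\label{limit}
Q(E)-Q(M)=\lim_{y\to\infty}(y/2)^mf(0,y).
\end{equation}
By Proposition \ref{nonneg}, $Q(E)\ge Q(M)$.

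For uniqueness, suppose that $E$ is not a M\"obius image of $Y$. Then $\LL f<0$ everywhere, by Proposition \ref{super}. A zero of $f$ would be a minimum, with $\LL f\ge0$ there, so $f>0$. Let $r$ be the hyperbolic distance from $(0,1)$, and put
$$G=(\sinh r)^{-m}=\frac{(2y)^m}{\bigl(|x|^2+(y-1)^2\bigr)^{m/2}\bigl(|x|^2+(y+1)^2\bigr)^{m/2}} .$$
On radial functions $\Delta=\partial_r^2+n\coth r\,\partial_r$, which gives $\LL G=0$ for $r>0$. Choose $\delta>0$ so that $\delta G<f$ on the sphere $r=1$. On $\Omega=\{r>1\}$, the ratio $G/y^m$ is bounded and tends to zero as $|x|+y\to\infty$. By \eqref{barrier}, Lemma \ref{maxp} applies to $u=\delta G-f$ and $b=b_0$. So $f\ge\delta G$ on $\Omega$, and \eqref{limit} gives $Q(E)-Q(M)\ge\delta>0$.

Thus a minimizer $E$ is a M\"obius image of $Y$. It remains to see that such an image is determined by its two finite volumes. It is not similar to $Y$, so by the symmetries of $Y$ it is congruent to the inversion of $Y$ in a unit sphere whose center $\kappa$ is perpendicular to the spine. Writing $X(z)=X_i$ for $z\in Y_i$, we have
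$$|E_1|X_1+|E_2|X_2=\int_{\R^n}X(\kappa+z)\,|z|^{-2n}\,dz .$$
If $\kappa'\ne\kappa$ is another such center, then $\bigl(X(\kappa+z)-X(\kappa'+z)\bigr)\cdot(\kappa-\kappa')\ge0$. The inequality is strict on the nonempty open set where $\kappa+z$ and $\kappa'+z$ are interior to different wedges. So the volumes determine $\kappa$, and $E$ is congruent to $M$.

The degenerate cases follow from the isoperimetric theorem, which says that balls are the only sets of least perimeter for their volume. If one volume is zero, $Q$ is a multiple of the perimeter of the other bubble. Otherwise, up to exchanging $1$ and $2$, one of the following applies:
\begin{align*}
Q(E)&\ge w_{01}\operatorname{Per}(E_1)+w_{02}\operatorname{Per}(E_2) &&\text{if } w_{12}\ge w_{01}+w_{02},\\
Q(E)&\ge w_{12}\operatorname{Per}(E_1)+w_{02}\operatorname{Per}(E_1\cup E_2) &&\text{if } w_{01}\ge w_{12}+w_{02}.
\end{align*}
The right side is at least $Q(M)$, and equality forces each set that appears with a positive coefficient to be a ball. (A surface of weight zero costs nothing, so its shape is not determined.)
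\end{proof}

\end{document}
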